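\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\ccr}{ccr}
\DeclareMathOperator{\vi}{vi}
\newcommand{\CN}{\textsc{Crossing Number}}
\newcommand{\cls}[1]{\mathrm{#1}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\lmark}{\mathord{\vdash}}
\newcommand{\rmark}{\mathord{\dashv}}
\newcommand{\pebble}{\mathord{\bullet}}
\newcommand{\spacer}{\mathord{\circ}}
\newcommand{\sfirst}{\sigma_{\mathrm{first}}}
\newcommand{\slast}{\sigma_{\mathrm{last}}}

\title{Crossing Number on Graphs of Small Vertex Integrity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of \CN{} parameterized by vertex integrity.
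For the more restrictive parameter vertex cover number, Hlin\v{e}n\'y and Sankaran~[GD 2019] gave a fixed-parameter algorithm.
We show that with vertex integrity as the parameter, the problem belongs to XP if and only if $\cls{E}=\cls{NE}$.
If $\cls{E}\ne\cls{NE}$, then it is NP-intermediate on graphs of vertex integrity at most $k$ for every sufficiently large constant $k$.
On the positive side, we give a fixed-parameter approximation scheme.
Our reduction also shows that it is undecidable whether a given quadratic polynomial in $n$ is the crossing number of $n$ glued copies of a given graph.

\medskip
\noindent\textbf{Keywords:} vertex integrity, crossing number, exponential-time classes, parameterized approximation
\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic task in graph drawing is to draw a graph in the plane with as few edge crossings as possible.
The corresponding problem \CN{} is NP-complete~\cite{GareyJ83} and has no polynomial-time approximation scheme unless $\cls{P}=\cls{NP}$~\cite{Cabello13}.
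It is fixed-parameter tractable\footnote{See~\cite{Cygan15} for the terminology of parameterized complexity.}
parameterized by the number of crossings~\cite{Grohe04,KawarabayashiR07}.
However, graphs as simple as $K_{3,n}$ need many crossings, and so it has been asked repeatedly which structural restrictions make the problem tractable~\cite{Cabello13,BiedlCDM20,Zehavi22}.

Few answers are known.
Hlin\v{e}n\'y and Khazaliya~\cite{HlinenyK24} proved NP-hardness on simple graphs of pathwidth~$13$.
Exact algorithms are known for maximal graphs of pathwidth~$3$~\cite{BiedlCDM20} and, by a result of Hlin\v{e}n\'y and Sankaran~\cite{HlinenyS19}, for simple graphs parameterized by vertex cover number.
The usual next step after vertex cover number is \emph{vertex integrity}~\cite{BarefootES87,GimaHKKO22}.
It is small when a few vertex deletions leave only small components, whereas a vertex cover has to leave single vertices.
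To our knowledge, it was open whether \CN{} is fixed-parameter tractable, or even in XP, for this parameter.
In this paper, we settle this question.

\paragraph*{Algorithms based on types of components.}
After the deletions, the small components fall into a bounded number of \emph{types}, and the graph is determined by how many components each type has.
Gima and Otachi~\cite{GimaO22} built a meta-theorem on this description.
They cut the counts off at a threshold to decide an MSO formula, and they handle cardinality constraints by an integer program whose variables are counts.

Similar ideas work for drawings.
The algorithm in~\cite{HlinenyS19} draws equivalent vertices side by side and finds the sizes of the resulting clusters by integer quadratic programming.
It extends an argument of Christian, Richter, and Salazar~\cite{ChristianRS13}, who reduced Zarankiewicz's conjecture for $K_{m,n}$ with fixed $m$ to finitely many values of $n$.
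More recently, types have been combined with Ramsey's theorem to obtain fixed-parameter algorithms using vertex integrity for stack and queue layouts~\cite{DepianFGS25} and for simultaneous planarity~\cite{DepianFFGPR26}.
All these results rest on the existence of a solution that repeats a small pattern.

\paragraph*{Our results.}
We study the crossing number as a function of the counts of the types.
We show that \CN{} parameterized by vertex integrity is in XP if and only if $\cls{E}=\cls{NE}$ (Theorem~\ref{thm:main}).
In particular, it is not fixed-parameter tractable unless $\cls{EXP}=\cls{NEXP}$.
The lower bound holds for simple graphs of constant vertex integrity.
Its assumption cannot be weakened, and it cannot be replaced with NP-hardness unless $\cls{P}=\cls{NP}$.

The upper bound holds because the counts describe the graph with logarithmically many bits.
For the lower bound, we fix the types and let the counts depend on a single number $n$.
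We show that the optimal drawings can then simulate any nondeterministic computation of length $O(\sqrt n)$ on input $n$ (Theorem~\ref{thm:repr}).
This also has unconditional consequences, among them that Zarankiewicz-type formulas for such families are undecidable.\footnote{See Appendix~\ref{sec:app}.}

We then show that cutting off the counts does work if a small error is allowed.
For every $\varepsilon>0$, the crossing number of an $n$-vertex graph of vertex integrity $k$ can be approximated within a factor of $1+\varepsilon$ in time $f(k,\varepsilon)n^{O(1)}$ (Theorem~\ref{thm:apx}).

The connection between unary inputs and the $\cls{E}$ versus $\cls{NE}$ question is due to Book~\cite{Book74}.
Hardness results in which a size is the only input are known, for example, for $\mathrm{MSO}_2$ model checking on cliques~\cite{CourcelleMR00} and for tilings~\cite{GottesmanI13}.

\section{Preliminaries}
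\label{sec:pre}

Let $[a,b]$ be the set of integers from $a$ to $b$, let $[b]=[1,b]$, and let $\mathbb N$ be the set of nonnegative integers.
The empty word is $\lambda$.
The number of occurrences of a letter $\sigma$ in a word $w$ is $|w|_\sigma$, and $(|w|_\sigma)_\sigma$ is the \emph{count vector} of $w$.
The letter $f$ in a bound stands for some computable function.

\subsection{Graphs and drawings}

Graphs are simple unless stated otherwise.
In a \emph{weighted graph}, each edge $e$ has a positive integer weight $\omega(e)$.
An edge of weight $0$ is regarded as absent, and unweighted edges have weight $1$.
In a \emph{drawing}, edges are simple polygonal arcs with no vertices in their interiors, two edges share finitely many interior points and cross at each of them, and no three edges share an interior point.
A crossing of $e$ and $e'$ \emph{costs} $\omega(e)\omega(e')$.
The \emph{crossing number} $\crn(H)$ is the minimum total cost of a drawing of $H$.
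The \emph{planarization} of a drawing is obtained by turning every crossing into a vertex.

\begin{quote}
\CN\\
\textbf{Input:} An unweighted graph $G$ and an integer $\kappa$.\\
\textbf{Question:} Is $\crn(G)\le\kappa$?
\end{quote}

\begin{lemma}[Folklore]
\label{lem:weights}
Let $H$ be a weighted graph.
Let $H'$ be the multigraph obtained by replacing each edge $e$ with $\omega(e)$ parallel edges, and let $H''$ be obtained by subdividing each edge of $H'$ once.
Then $\crn(H)=\crn(H')=\crn(H'')$.
Moreover, $H$ has an optimal drawing in which any two edges cross at most once.
\end{lemma}
\begin{proof}
Subdivisions do not change the crossing number, and drawing parallel edges side by side gives $\crn(H')\le\crn(H)$.
By the usual uncrossing argument, any two edges cross at most once in an optimal drawing of $H'$.
Keep one edge of each parallel class, chosen uniformly and independently.
This gives a drawing of $H$ of expected cost at most $\crn(H')$.
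\end{proof}

We call the simple unweighted graph $H''$ the \emph{expansion} of $H$.
By the last part of the lemma, the crossing number of a weighted graph with $h$ vertices can be computed by enumerating planarizations, in time $f(h)$ times a polynomial in the bit length of the weights.
We also use the standard facts that the crossing number is additive over blocks and that $\crn(K_{3,n})=\lfloor n/2\rfloor\lfloor (n-1)/2\rfloor$~\cite{Kleitman70}.

\subsection{Vertex integrity and types}

We follow the terminology of~\cite{GimaO22}.
A set $S\subseteq V(G)$ is a \emph{$\vi(k)$-set} if $|S|+|V(A)|\le k$ for every component $A$ of $G-S$ and $|S|\le k$.
The least $k$ for which such a set exists is the \emph{vertex integrity} $\vi(G)$.
For an $n$-vertex graph with $\vi(G)\le k$, one can find a $\vi(k)$-set in time $O(k^{k+1}n)$~\cite{DrangeDH16}.

Fix a $\vi(k)$-set $S$.
The neighbors in $S$ of a component $A$ of $G-S$ are its \emph{attachments}.
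The \emph{piece} of $A$ consists of $A$, its attachments, and the edges between $A$ and $S$.
Two pieces have the same \emph{type} if they have the same attachments and are isomorphic by a map that fixes each attachment.
There are at most $f(k)$ types, and the number $n_t$ of pieces of each type $t$ can be computed in time $f(k)n^{O(1)}$.
The \emph{profile} of $(G,S)$ lists $G[S]$, one piece of each type, and the numbers $n_t$ in binary.
It has at most $f(k)\log(n+1)$ bits and determines $G$ up to isomorphism.

A \emph{rooted graph} is a graph $F$ with a set $S$ of \emph{roots}.
For $n\ge1$, the graph $F^{(n)}$ consists of $F[S]$ and $n$ disjoint copies of $F-S$, each joined to $S$ as in $F$.
For example, if $F$ is $K_{1,m}$ rooted at its leaves, then $F^{(n)}=K_{m,n}$.
Note that $\vi(F^{(n)})\le|V(F)|$ for all $n$.

\subsection{Exponential-time classes}

Let $\cls{E}=\cls{DTIME}(2^{O(n)})$ and $\cls{NE}=\cls{NTIME}(2^{O(n)})$.
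By padding, $\cls{EXP}\ne\cls{NEXP}$ implies $\cls{E}\ne\cls{NE}$, which implies $\cls{P}\ne\cls{NP}$.
By a \emph{machine}, we mean a nondeterministic Turing machine with a single one-way infinite tape.

\begin{lemma}[Folklore]
\label{lem:complete}
There is an $\cls{NEXP}$-complete language $U\subseteq\{0,1\}^*$ such that $U\in\cls{NE}$, and $U\in\cls{E}$ implies $\cls{E}=\cls{NE}$.
\end{lemma}
\begin{proof}
Let $U$ consist of the triples $(\mathcal M,x,1^t)$, encoded with linear length, such that the machine $\mathcal M$ accepts $x$ within $2^t$ steps.
Direct simulation shows that $U\in\cls{NE}$.
Every language in $\cls{NEXP}$ reduces to $U$ with $t$ polynomial in $|x|$.
For a language in $\cls{NE}$, we can take $t=O(|x|)$, so the reduction increases lengths only linearly.
\end{proof}

\section{Complexity of exact computation}
\label{sec:exact}

The main work in this section is to turn a machine into a rooted graph $F$ such that $\crn(F^{(n)})$ tells us whether the machine accepts $n$.
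We begin with an outline.

First we show that it is enough to consider drawings with all vertices on a circle.
Next we express the computation as a question about words: given a multiset of letters, can we arrange them in a word $w$ such that certain pairs of images $g_j(w)$ and $h_j(w)$ are equal?
Each letter then becomes a small gadget.
The gadget has a \emph{plug} for each symbol that the letter contributes to some $g_j(w)$, and a \emph{socket} for each symbol that it contributes to some $h_j(w)$.
The cost of a drawing meets a known lower bound exactly when
\begin{itemize}
  \item every vertex lies in its designated part of the circle,
  \item the plugs and the sockets follow one common order of the gadgets, and
  \item every plug is interlocked with a socket for the same symbol, and vice versa.
\end{itemize}
The third condition is the essential one.
Interlocking a plug with a socket saves one crossing, while every other overlap is expensive.
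A second plug therefore cannot obtain the same saving by being drawn next to the first one.
This is why the clustering argument of~\cite{HlinenyS19} has no analogue here.

\subsection{Reducing drawings to circular layouts}

A \emph{layout} of a weighted graph $H$ is a cyclic order of its vertices.
Two edges $e$ and $e'$ \emph{cross} in the layout if their ends are four distinct vertices that alternate, and then they cost $\omega(e)\omega(e')$.
The minimum total cost of a layout is the \emph{circular} (or one-page) \emph{crossing number} $\ccr(H)$.

Let $H^\wedge$ be obtained from $H$ by adding an \emph{apex} $o$ and joining it to each vertex $v$ by an edge of weight $\sum_{e\ni v}\omega(e)$.
Forcing an order by heavy edges to an extra vertex goes back to Garey and Johnson~\cite{GareyJ83}, and unweighted cones are compared with book drawings in~\cite{AlfaroADM18}.
It matters for us that the weight of $ov$ depends only on the edges at $v$.

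\begin{lemma}
\label{lem:cone}
If $H$ has no isolated vertices, then $\crn(H^\wedge)=\ccr(H)$.
\end{lemma}
\begin{proof}
Given a layout, draw the edges of $H$ as chords of a circle and the edges at $o$ outside the circle without crossings.
This shows that $\crn(H^\wedge)\le\ccr(H)$.

Conversely, take a drawing of $H^\wedge$.
The cyclic order of the edges around $o$ defines a layout of $H$.
For $e=uv\in E(H)$, let $C_e$ be the triangle on $o,u,v$.
If $e$ and $e'$ cross in the layout, then $C_e$ and $C_{e'}$ share only the vertex $o$, and as closed curves they cross at $o$.
Two closed curves cross an even number of times.
Hence some edge of $C_e$ crosses some edge of $C_{e'}$ in the drawing, and we charge $\omega(e)\omega(e')$ to one such crossing.

Every edge $a$ of $H^\wedge$ satisfies $\sum_{e\colon a\in C_e}\omega(e)=\omega(a)$.
Thus a crossing of $a$ and $a'$ is charged at most $\omega(a)\omega(a')$ in total, and the layout costs no more than the drawing.
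\end{proof}

\subsection{Encoding computations by words}

We use a variant of Post's correspondence problem~\cite{Post46} in which the number of uses of each letter is prescribed.

\begin{definition}[Word system]
A \emph{word system} over a finite alphabet $\Sigma$ is a nonempty list of pairs $(g_1,h_1),\dots,(g_r,h_r)$ of maps from $\Sigma$ to $\Gamma\cup\{\lambda\}$, where $\Gamma$ is a finite set of symbols.
We apply the maps to words letter by letter.
A word $w\in\Sigma^*$ is a \emph{solution} if $g_j(w)=h_j(w)$ for all $j\in[r]$.
\end{definition}

We will not know how often a computation uses each letter.
The next lemma lets us dispose of unused letters.

\begin{lemma}
\label{lem:padding}
Let $\mathcal S_0$ be a word system over $\Sigma_0$, let $B\subseteq\Sigma_0$, and let
$\Sigma=\{\sigma,\sigma^-,\sigma^+\mid\sigma\in\Sigma_0\}\cup\{\lmark,\rmark,\spacer\}$.
For $\mu\in\mathbb N^{\Sigma_0}$, define $\hat\mu\in\mathbb N^\Sigma$ by
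\[
  \hat\mu(\sigma)=\hat\mu(\sigma^-)=\hat\mu(\sigma^+)=\mu(\sigma),\qquad
  \hat\mu(\lmark)=\hat\mu(\rmark)=1,\qquad
  \hat\mu(\spacer)=\sum_{\sigma\in B}\mu(\sigma).
\]
One can compute a word system $\mathcal S$ over $\Sigma$ such that the following are equivalent for every $\mu$.
\begin{enumerate}
  \item $\mathcal S_0$ has a solution $w$ with $|w|_\sigma\le\mu(\sigma)$ for all $\sigma\in\Sigma_0$ and $|w|_\sigma=\mu(\sigma)$ for all $\sigma\in B$.
  \item $\mathcal S$ has a solution with count vector $\hat\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
We call $\lmark$ and $\rmark$ \emph{markers}.
The system $\mathcal S$ has the following pairs, where all unspecified values are $\lambda$.
\begin{enumerate}
  \item[(a)] Each pair $(g,h)$ of $\mathcal S_0$, extended by $g(\sigma^-)=h(\sigma)$ and $h(\sigma^+)=g(\sigma)$ for $\sigma\in\Sigma_0$.
  Both maps send each marker to itself, regarded as a new symbol.
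  \item[(b)] A pair with $g(\lmark)=h(\rmark)=0$ and $g(\sigma^\pm)=h(\sigma^\pm)=1$ for $\sigma\in\Sigma_0$.
  \item[(c)] A pair with $g(\lmark)=h(\rmark)=0$, $(g(\spacer),h(\spacer))=(0,1)$, and $(g(\sigma),h(\sigma))=(1,0)$ for $\sigma\in B$.
\end{enumerate}

Let $w=w_1\cdots w_\ell$ be as in the first statement.
Obtain $w'$ from $w$ by inserting $\spacer$ after every letter from $B$, and consider
\[
  \bigl(\lmark\, w'\,\rmark\bigr)\cdot\bigl(w_1^-w_1^+\cdots w_\ell^-w_\ell^+\bigr)\cdot
  \prod_{\sigma\in\Sigma_0\setminus B}(\sigma^-\sigma\sigma^+)^{\mu(\sigma)-|w|_\sigma}.
\]
This word has count vector $\hat\mu$.
For a pair in~(a), the first factor has the images $\lmark g(w)\rmark$ and $\lmark h(w)\rmark$, the second has the images $h(w)$ and $g(w)$, and both images of $\sigma^-\sigma\sigma^+$ are $h(\sigma)g(\sigma)$.
For~(b), the two images are $0$ followed by equally many $1$'s.
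For~(c), they are $0(10)^m$ and $(01)^m0$ with $m=\hat\mu(\spacer)$.
Hence the word is a solution of $\mathcal S$.

Conversely, take a solution of $\mathcal S$ with count vector $\hat\mu$.
Let $v$ be its factor strictly between the two markers, in whichever order they appear.
By~(b), the two markers are preceded by equally many letters of the form $\sigma^\pm$, so $v$ contains no such letter.
By~(c), the first and the last letter from $B\cup\{\spacer,\lmark,\rmark\}$ in the solution are markers, since otherwise the two images would begin or end differently.
Thus $v$ contains all occurrences of letters from $B$.
Finally, for each pair in~(a), comparing the images between the two marker symbols gives $g(v)=h(v)$.
Deleting all letters $\spacer$ from $v$ yields the required word $w$.
\end{proof}

Let $A$ be a set of positive integers, $\mathcal M$ a machine, and $C$ a positive integer.
We say that $(\mathcal M,C)$ \emph{verifies} $A$ if $\mathcal M$ does not accept the binary expansion of any $n\notin A$, and accepts that of each $n\in A$ by some computation with at most $C\sqrt n$ steps.

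\begin{lemma}
\label{lem:machine}
Given $(\mathcal M,C)$ that verifies $A$, one can compute a word system over an alphabet $\Sigma$ and nonzero vectors $\nu_0,\nu_1\in\mathbb N^\Sigma$ with the following property.
For every $n\ge1$, the system has a solution with count vector $\nu_0+n\nu_1$ if and only if $n\in A$.
\end{lemma}
\begin{proof}
We adapt the standard encoding of computation histories.
A configuration of $\mathcal M$ is a word of tape symbols with the current state inserted before the scanned cell.
Let $q_0$ be the initial state, $\sqcup$ the blank, and $\pebble,\#$ new symbols.
Define a relation $\to$ on words by three rules:
\begin{enumerate}
  \item[(i)] $\pebble^m z\to\pebble^{\lfloor m/2\rfloor}\,b\,z$, where $m\ge1$, $b=m\bmod 2$, and $z\in\{0,1\}^*$;
  \item[(ii)] $z\to q_0\,z\,{\sqcup}^j$, where $z\in\{0,1\}^+$ and $j\ge0$;
  \item[(iii)] $u\to u'$, where $u$ and $u'$ are configurations of equal length and $\mathcal M$ can move from $u$ to $u'$ in one step.
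\end{enumerate}
A \emph{run from $n$} is a sequence $\pebble^n=u_0\to u_1\to\dots\to u_t$ that ends in an accepting configuration.
Rule~(i) turns $\pebble^n$ into the binary expansion of $n$.
Hence a run from $n$ exists if and only if $n\in A$.
In that case, there is one with $\sum_i(|u_i|+1)=O(n)$.
Indeed, the words up to the binary expansion have total length at most $2n+O(\log^2(n+1))$, and they are followed by $O(\sqrt n)$ configurations of length $O(\sqrt n)$.
All hidden constants are computable.

Each rule can be carried out by a finite-state transducer in one pass.
For~(i), it writes one $\pebble$ for every two that it reads, writes the parity, and copies $z$.
For~(ii), it copies $z$ and adds the state and the blanks.
For~(iii), it changes only a window of at most three symbols.
We combine these into a transducer with three phases.
The first phase writes $\pebble^m\#$ for some $m$ and reads nothing.
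The second repeatedly reads some $u\#$ and writes some $v\#$ with $u\to v$.
The third reads an accepting configuration followed by $\#$ and writes nothing.

We view the transducer as a finite digraph with a source, a sink, and arc set $\Sigma_0$.
Each arc $\sigma$ has labels $\mathrm{in}(\sigma)$ and $\mathrm{out}(\sigma)$, each of which is a symbol or $\lambda$.
The first phase writes every $\pebble$ by one arc $\sigma_\bullet$, which is used nowhere else.
By inserting arcs with empty labels, we ensure that there are no loops, that the only arc at the source is an outgoing arc $\sfirst$, and that the only arc at the sink is an incoming arc $\slast$.
The labels of the source--sink walks $w$ with $|w|_{\sigma_\bullet}=n$ are exactly the pairs
\[
  \mathrm{in}(w)=u_0\#u_1\#\cdots u_t\#,\qquad
  \mathrm{out}(w)=\pebble^n\#v_1\#\cdots v_t\#,
\]
where $u_{i-1}\to v_i$ for all $i\in[t]$ and $u_t$ is accepting.
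Thus such a walk with $\mathrm{in}(w)=\mathrm{out}(w)$ exists if and only if $n\in A$.
In that case, we take a short run as above and delete all closed subwalks with empty labels.
This gives such a walk of length at most $C'n$, for a computable integer $C'$.

Let $\mathcal S_0$ have two pairs.
The maps $g_1$ and $h_1$ send an arc to its head and its tail, respectively, except that $g_1(\slast)=h_1(\sfirst)=\lambda$.
The second pair is $(\mathrm{out},\mathrm{in})$.
Every source--sink walk with equal labels is a solution.
Conversely, let $w$ be a solution in which $\sfirst$ and $\slast$ occur once each.
The reversal of a solution is a solution, so we may assume that $\sfirst$ occurs before $\slast$.
As there are no loops, $g_1(w)=h_1(w)$ forces $w$ to begin with $\sfirst$ and to end with $\slast$.
The same equation then says that the head of each letter is the tail of the next.
Hence $w$ is a source--sink walk with equal labels.

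Now apply Lemma~\ref{lem:padding} with $B=\{\sfirst,\slast,\sigma_\bullet\}$.
Let $\mu(\sfirst)=\mu(\slast)=1$, $\mu(\sigma_\bullet)=n$, and $\mu(\sigma)=C'n$ for all other arcs.
Then $\hat\mu$ has the form $\nu_0+n\nu_1$, and the lemma follows.
\end{proof}

\subsection{Constructing the gadgets}
\label{sec:gadgets}

Fix a word system $(g_j,h_j)_{j\in[r]}$ over $\Sigma$.
We construct a weighted graph $H_\sigma$, called a \emph{gadget}, for each $\sigma\in\Sigma$.

\paragraph*{The core.}
There are $r+3$ \emph{zones}, named $X,Y^g,Y^h,Z_1,\dots,Z_r$.
The \emph{core} of $H_\sigma$ is the following tree, in which every edge has weight $1$ and every vertex is assigned to a zone.
\begin{itemize}
  \item It has vertices $x,y^g,y^h$ in the zones $X,Y^g,Y^h$, respectively, and two edges $xy^g$ and $xy^h$, called \emph{links}.
  \item For each $j$ with $g_j(\sigma)\ne\lambda$, it has an edge with two new ends in $Z_j$, called a \emph{plug} of \emph{color} $g_j(\sigma)$.
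  One end is the \emph{base} and the other is the \emph{tip}.
  A further link joins the base to $y^g$.
  \item For each $j$ with $h_j(\sigma)\ne\lambda$, it likewise has a \emph{socket} of color $h_j(\sigma)$ in $Z_j$, whose base is joined to $y^h$ by a link.
\end{itemize}
Plugs and sockets are \emph{ports}.
The cores of different letters are disjoint, and we refer to their vertices as \emph{kinds}.
When we later copy a gadget, each copy of a core vertex $\alpha$ has kind $\alpha$.

\paragraph*{The frame.}
All gadgets share a cycle called the \emph{frame}, whose vertices are the \emph{terminals}.
Along the frame, there are first two consecutive terminals for each zone, called the \emph{ends} of the zone.
They are followed by disjoint \emph{groups} of five consecutive terminals.
We reserve two groups for each unordered pair of distinct kinds in the same zone.
Let $\Lambda$ be the total number of terminals in groups.

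\paragraph*{The legs.}
For a positive integer $s$ to be chosen later, let
\[
  D=2s\Lambda+r+1,\qquad K=2D+1,\qquad T=2s\Lambda+2K.
\]
An edge between a core vertex and a terminal is a \emph{leg}.
Each core vertex has a leg of weight $K$ to each end of its zone, and we call these two legs its \emph{pins}.
It also has legs of total weight $10s$ to each group.
Their individual weights are fixed in Section~\ref{sec:legs}.
Thus the legs at each core vertex have total weight $T\ge10$, and the edges at a core vertex other than its pins have total weight at most $D$.

Let $W$ be the maximum total weight of the non-frame edges of a gadget.
In $H_\sigma$, every frame edge has weight $M=3W^2$.
This completes the gadget.

For a nonzero $\nu\in\mathbb N^\Sigma$, let $N=\sum_\sigma\nu(\sigma)$.
We obtain $H(\nu)$ by taking $\nu(\sigma)$ copies of each $H_\sigma$, identifying the copies of each terminal, and adding up the weights of the copies of each frame edge.
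So the frame edges of $H(\nu)$ have weight $MN$.

\begin{definition}[Regular layout]
Suppose that the terminals appear clockwise in the order of the frame.
A \emph{gap} is then the part of the layout strictly between two consecutive terminals.
Such a layout of $H(\nu)$ is \emph{regular} if every core vertex lies in the gap between the ends of its zone.
\end{definition}

\begin{lemma}
\label{lem:regular}
$H(\nu)$ has an optimal layout that is regular.
\end{lemma}
\begin{proof}
Suppose first that the terminals appear in the order of the frame.
An edge then crosses the frame edge $tt'$ exactly when it has one end in the gap between $t$ and $t'$, and its other end is neither in this gap nor in $\{t,t'\}$.
In particular, every edge crosses at most two frame edges.
A regular layout therefore costs at most $(WN)^2+2WN\cdot MN<(MN)^2$.

Take an optimal layout.
By this bound, no two frame edges cross.
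A frame edge with terminals on both sides would be crossed by the rest of the frame.
Hence, after a reflection if necessary, the terminals appear clockwise in the order of the frame.

Suppose that a core vertex $v$ lies in a wrong gap.
At least one of its pins crosses a frame edge, which costs $KMN=(2D+1)MN$.
Move $v$ to its own gap.
Its pins now cross no frame edge, and so the crossings on the edges at $v$ cost at most $2D\cdot MN+W\cdot WN<(2D+1)MN$.
All other crossings are unchanged, which contradicts optimality.
\end{proof}

In a regular layout, we identify each zone with its gap and write $<$ for the clockwise order inside it.

\subsection{Tuning the legs}
\label{sec:legs}

We use the legs to put a price on the relative order of two vertices in the same zone.
The idea of reserving a few fixed vertices for each pair comes from the NP-hardness proof of Eades and Wormald~\cite{EadesW94} for one-sided crossing minimization.

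The \emph{destinations} of a zone $L$ are the terminals and the other zones.
We number them in the clockwise order of a regular layout, starting just after $L$.
For a kind $\alpha$ in $L$, let $\vect d_\alpha(i)$ be the weight of the leg or link from $\alpha$ to destination $i$, or $0$ if there is none.
For kinds $\alpha,\beta$ in $L$, put
\[
  c(\alpha,\beta)=\sum_{i<j}\vect d_\alpha(i)\,\vect d_\beta(j).
\]
If $u<v$ in $L$ and $i\ne j$, then an edge from $u$ to destination $i$ crosses an edge from $v$ to destination $j$ if and only if $i<j$.
So if $u$ and $v$ have kinds $\alpha$ and $\beta$, these crossings cost $c(\alpha,\beta)$ in total.

A plug and a socket are \emph{compatible} if they have the same zone and the same color.
We define the \emph{price} $P(\alpha,\beta)$ of placing kind $\alpha$ before kind $\beta$.
For every plug with base $a$ and tip $a'$, and every compatible socket with base $b$ and tip $b'$, let
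\begin{equation}
  P(b',a')=-(2T+2),\qquad P(b',a)=P(b,a')=T+1.
  \label{eq:price}
\end{equation}
All other prices are $0$.

\begin{lemma}
\label{lem:legs}
One can compute $s$ and weights of the legs, as required in Section~\ref{sec:gadgets}, such that
$c(\alpha,\beta)-P(\alpha,\beta)=c(\beta,\alpha)-P(\beta,\alpha)$
for all kinds $\alpha,\beta$ in the same zone.
\end{lemma}
\begin{proof}
Consider the antisymmetric bilinear form
\[
  \langle\vect y,\vect z\rangle=\sum_i\vect y(i)\Bigl(\sum_{j>i}\vect z(j)-\sum_{j<i}\vect z(j)\Bigr).
\]
As $c(\alpha,\beta)-c(\beta,\alpha)=\langle\vect d_\alpha,\vect d_\beta\rangle$, we need to make every error
\[
  \Delta_{\alpha\beta}=\langle\vect d_\alpha,\vect d_\beta\rangle-P(\alpha,\beta)+P(\beta,\alpha)
\]
vanish.
Start by giving weight $2s$ to the leg from each kind to each terminal in a group.
All kinds in a zone then have the same legs, and each has at most $r+1$ links.
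By antisymmetry,
$|\Delta_{\alpha\beta}|\le 2(r+1)T+(r+1)^2+2T+2$.
Since $T$ is linear in $s$, we can choose $s$ such that all these errors have absolute value at most $s^2$.

We correct the errors with the vectors
\[
  \vect u=(1,-2,1,0,0),\qquad \vect v=(0,0,1,-2,1),
\]
placed on one group and extended by zeros.
On the same group, they satisfy $\langle\vect u,\vect v\rangle=-1$.
If $\vect z$ is constant on this group, then $\sum_{j>i}\vect z(j)-\sum_{j<i}\vect z(j)$ is an affine function of $i$ there.
Hence
\begin{equation}
  \langle\vect u,\vect z\rangle=\langle\vect v,\vect z\rangle=0.
  \label{eq:orth}
\end{equation}

For each unordered pair $\{\alpha,\beta\}$ of distinct kinds in a zone, fix an order of the pair and write $\Delta_{\alpha\beta}=ps+p'$ with integers $p,p'\in[-s,s]$.
On the first group of the pair, add $p\vect u$ to $\vect d_\alpha$ and $s\vect v$ to $\vect d_\beta$.
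On the second, add $p'\vect u$ to $\vect d_\alpha$ and $\vect v$ to $\vect d_\beta$.
All vectors were constant on these two groups before the change.
By~\eqref{eq:orth}, the change adds $-(ps+p')$ to $\Delta_{\alpha\beta}$ and does not affect the error of any other unordered pair.
The weights remain nonnegative, and their sum on each group remains $10s$.
\end{proof}

We fix these weights from now on, and we apply $c$ and $P$ to vertices through their kinds.

\subsection{Pairing the ports}

Consider a regular layout and a zone $Z_j$.
Each port spans the interval between its two ends.
Two ports are \emph{disjoint}, \emph{nested}, or \emph{crossing} according to their intervals.
For distinct ports $p,p'$ in $Z_j$, let $\Pi(p,p')$ be the sum of $P(u,v)$ over the four pairs $u<v$ that consist of an end of $p$ and an end of $p'$.
Define
\[
  \varphi(p,p')=\Pi(p,p')+
  \begin{cases}
    0 & \text{if $p$ and $p'$ are disjoint},\\
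    2T & \text{if they are nested},\\
    2T+1 & \text{if they are crossing}.
  \end{cases}
\]
The second summand is the cost of the crossings of $p$ with the legs at $p'$, of $p'$ with the legs at $p$, and of $p$ with $p'$.
Indeed, a port crosses exactly the legs of the vertices strictly inside its interval.
If two ports are not disjoint, then exactly two of their four ends lie inside the other port.

\begin{definition}[Interlocked ports]
A plug with base $a$ and tip $a'$ and a socket with base $b$ and tip $b'$ are \emph{interlocked} if they are compatible and $a<b'<a'<b$.
The zone $Z_j$ is \emph{paired} if its ports can be partitioned into interlocked pairs such that ports from different pairs are disjoint.
\end{definition}

\begin{lemma}
\label{lem:ports}
Let $N_j$ be the number of ports in $Z_j$, and let $\Phi_j$ be the sum of $\varphi(p,p')$ over all unordered pairs of them.
Then $\Phi_j\ge-N_j/2$, and equality holds if and only if $Z_j$ is paired.
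\end{lemma}
\begin{proof}
Call a pair of ports \emph{bad} if it is neither disjoint nor interlocked.
We first show that $\varphi$ is $0$ on disjoint pairs, $-1$ on interlocked pairs, and at least $T-1$ on bad pairs.
For pairs that are not compatible, this follows from $\Pi=0$.
For a compatible pair, use the notation of~\eqref{eq:price}.
If it is disjoint, then either none or all of the three prices are paid, and they sum to $0$.
Otherwise there are three cases.
\begin{itemize}
  \item If $a'<b'$, then the negative price is not paid, and $\varphi\ge2T$.
  \item If $b'<a'$, and also $b'<a$ or $b<a'$, then $\varphi\ge2T-(2T+2)+(T+1)=T-1$.
  \item In the remaining case, $a<b'<a'<b$ and $\varphi=(2T+1)-(2T+2)=-1$.
\end{itemize}

Let $J$ be the graph on the ports whose edges are the interlocked pairs.
Let $m_0$ be the number of edges of $J$ whose ends both have degree $1$, let $m_1$ be the number of its other edges, and let $m_{\mathrm{bad}}$ be the number of bad pairs.
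Any two neighbors of a port $p$ in $J$ both contain the tip of $p$ in their intervals, and they are both plugs or both sockets.
So they form a bad pair.
Consequently, a port $p'$ belongs to at least $\deg_J(p)-1$ bad pairs for each of its neighbors $p$.
Averaging over these neighbors and summing over $p'$ gives
\[
  2m_{\mathrm{bad}}\ \ge\ \sum_{pp'\in E(J)}\left(\frac{\deg_J(p)-1}{\deg_J(p')}+\frac{\deg_J(p')-1}{\deg_J(p)}\right)\ \ge\ \frac{m_1}{2}.
\]
For the last inequality, note that the first fraction is at least $1/2$ if $\deg_J(p)\ge\max\{2,\deg_J(p')\}$.
Therefore,
\[
  \Phi_j\ \ge\ (T-1)m_{\mathrm{bad}}-m_1-m_0\ \ge\ (T-5)m_{\mathrm{bad}}-m_0\ \ge\ -N_j/2.
\]
As $T>5$, equality forces $m_{\mathrm{bad}}=0$ and $m_0=N_j/2$, which means that $Z_j$ is paired.
Conversely, if $Z_j$ is paired, then $N_j/2$ pairs contribute $-1$ and all others contribute $0$.
\end{proof}

\subsection{The whole reduction}

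We can now account for all crossings of a regular layout.

\begin{lemma}
\label{lem:total}
One can compute a polynomial $Q$ of degree at most $2$ with rational coefficients such that $\ccr(H(\nu))\ge Q(\nu)$ for every nonzero $\nu\in\mathbb N^\Sigma$.
Equality holds if and only if the word system has a solution with count vector $\nu$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:regular}, it suffices to consider regular layouts.

\medskip
\noindent\textbf{Step 1. Counting the crossings.}
An edge \emph{touches} a zone if it has an end that is a core vertex in this zone.
Every pair of edges belongs to exactly one of the following classes.
\begin{enumerate}
  \item \emph{The two edges touch no common zone.}
  This includes all pairs with a frame edge.
  Whether they cross depends only on the zones and terminals at their ends.
  The number of copies of each non-frame edge and the weight of each frame edge are linear in $\nu$.
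  So these pairs cost $Q_1(\nu)$ in every regular layout, for a computable polynomial $Q_1$ of degree at most $2$.

  \item \emph{Both are legs or links, and they touch exactly one common zone.}
  If they share an end, they do not cross.
  Otherwise they lead from two vertices of the zone to different destinations.
  So these pairs cost $\sum c(u,v)$, where the sum is over all $u<v$ in a common zone.
  By Lemma~\ref{lem:legs}, the function $c-P$ is symmetric.
  Hence the cost is $Q_2(\nu)+\sum P(u,v)$, for a computable polynomial $Q_2$ of degree at most $2$ that does not depend on the layout.

  \item \emph{One is a port, and the other is a leg or a port touching the same zone.}
  Each vertex of $Z_j$ is an end of exactly one port, and nonzero prices occur only between ends of distinct ports.
  So the cost of these pairs plus $\sum P(u,v)$ equals $\sum_j\Phi_j$.

  \item \emph{They are two links between the same two zones, or a port and a link touching its zone.}
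  Let $R\ge0$ be the number of such pairs that cross.
\end{enumerate}
Each $N_j$ is linear in $\nu$.
Let $Q=Q_1+Q_2-\sum_jN_j/2$.
The layout then costs
\[
  Q(\nu)+R+\sum_{j\in[r]}\left(\Phi_j+N_j/2\right).
\]
By Lemma~\ref{lem:ports}, this is at least $Q(\nu)$, with equality if and only if $R=0$ and every $Z_j$ is paired.

\medskip
\noindent\textbf{Step 2. From a layout to a solution.}
Suppose that equality holds.
Order the gadget copies by their vertices in $X$, and let $w$ be the corresponding word.
It has count vector $\nu$.
Two links between the same two zones have no common end, and they avoid crossing exactly when their ends appear in opposite orders in the two zones.
Since $R=0$, the vertices of $Y^g$ and of $Y^h$ appear in the reverse order of $w$.
For the same reason, the bases of the plugs in $Z_j$ appear in the order of $w$, and so do the bases of the sockets.
Thus the colors of the plugs spell $g_j(w)$ and those of the sockets spell $h_j(w)$.

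As $Z_j$ is paired, each interlocked pair occupies four consecutive positions.
Hence the $i$th plug is interlocked with the $i$th socket for every $i$, and they have the same color.
This gives $g_j(w)=h_j(w)$.

\medskip
\noindent\textbf{Step 3. From a solution to a layout.}
Let $w$ be a solution with count vector $\nu$, and assign the gadget copies to the positions of $w$ according to their letters.
Order $X$ as in $w$, and order $Y^g$ and $Y^h$ in reverse.
In each $Z_j$, number the plugs and the sockets in the order of $w$.
Since $g_j(w)=h_j(w)$, the $i$th plug and the $i$th socket are compatible.
Interlock them, and place these pairs one after another.
Then every $Z_j$ is paired, and no two links between the same two zones cross.
Only tips lie inside ports, and tips have no links.
Hence $R=0$, and the layout costs $Q(\nu)$.
\end{proof}

\begin{theorem}
\label{thm:repr}
Given $(\mathcal M,C)$ that verifies a set $A$, one can compute a simple unweighted rooted graph $F$ and a polynomial $q$ of degree at most $2$ with rational coefficients such that, for every $n\ge1$,
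\[
  \crn(F^{(n)})\ge q(n),\quad\text{with equality if and only if } n\in A.
\]
\end{theorem}
\begin{proof}
Take the word system and the vectors $\nu_0,\nu_1$ from Lemma~\ref{lem:machine}.
Let $G(\nu)$ be the expansion of $H(\nu)^\wedge$.
By Lemmas~\ref{lem:weights} and~\ref{lem:cone}, we have $\crn(G(\nu))=\ccr(H(\nu))$.

The weight of every edge of $H(\nu)^\wedge$, including those at the apex, is the sum of the contributions of the gadget copies.
Hence $G(\nu)$ consists of $\nu(\sigma)$ copies of the expansion of $H_\sigma^\wedge$ for each $\sigma$, glued along the terminals and the apex.
Let $F=G(\nu_0+\nu_1)$.
As roots, take the terminals, the apex, and all vertices of $\nu_0(\sigma)$ of these copies for each $\sigma$.
Then $F^{(n)}$ is isomorphic to $G(\nu_0+n\nu_1)$.
The theorem follows from Lemma~\ref{lem:total} with $q(n)=Q(\nu_0+n\nu_1)$.
\end{proof}

\begin{theorem}
\label{thm:main}
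There is a constant $k_0$ such that the following are equivalent.
\begin{enumerate}
  \item $\cls{E}=\cls{NE}$.
  \item \CN{} parameterized by vertex integrity is in $\cls{XP}$.
  \item \CN{} is solvable in polynomial time on graphs of vertex integrity at most $k_0$.
\end{enumerate}
Moreover, unless $\cls{P}=\cls{NP}$, there is no $k$ for which \CN{} on graphs of vertex integrity at most $k$ is $\cls{NP}$-hard under polynomial-time many-one reductions.
\end{theorem}
\begin{proof}
The second statement implies the third for every choice of $k_0$.

We show that the third implies the first.
Let $U$ be the language from Lemma~\ref{lem:complete}.
Some machine accepts $U$ within $2^{d(|z|+1)}$ steps on input $z$, for a positive integer $d$.
Let $n(z)$ be the number with binary expansion $1\,z\,1\,0^{2d(|z|+1)}$, and let $A=\{n(z)\mid z\in U\}$.
A machine can check this format and recover $z$ in time polynomial in the input length, and $2^{d(|z|+1)}\le\sqrt{n(z)}$.
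Hence some pair $(\mathcal M,C)$ verifies $A$.
Take $F$ and $q$ from Theorem~\ref{thm:repr}, and let $k_0=|V(F)|$.
Then
\begin{equation}
  z\in U\iff\crn\bigl(F^{(n(z))}\bigr)\le\lfloor q(n(z))\rfloor.
  \label{eq:U}
\end{equation}
The graph $F^{(n(z))}$ has vertex integrity at most $k_0$ and can be constructed in time $2^{O(|z|)}$.
The third statement thus gives $U\in\cls{E}$, and so $\cls{E}=\cls{NE}$.

Next we show that the first statement implies the second.
Let $\mathcal L$ be the language of pairs of a profile and a binary integer $\kappa$ such that the graph described by the profile has crossing number at most $\kappa$.
A profile of length $\ell$ can be unfolded into its graph in time $2^{O(\ell)}$.
Since \CN{} is in NP~\cite{GareyJ83}, we have $\mathcal L\in\cls{NE}$.
Now let $(G,\kappa)$ be an instance with $n$ vertices and $\vi(G)=k$.
We may assume that $0\le\kappa\le n^4$.
In time $f(k)n^{O(1)}$, we compute an equivalent instance of $\mathcal L$ of length $\ell\le f(k)\log(n+1)$.
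If $\cls{E}=\cls{NE}$, then we can decide it in time $2^{O(\ell)}=(n+1)^{O(f(k))}$.

Finally, fix $k$.
Prefix this instance of $\mathcal L$ with a $1$, read it as a binary number, and write the number in unary.
This takes polynomial time, so the problem on graphs of vertex integrity at most $k$ reduces to a unary language.
By Berman's theorem~\cite{Berman78}, no unary language is NP-hard unless $\cls{P}=\cls{NP}$.
\end{proof}

\section{Approximation scheme}
\label{sec:apx}

The instances in the previous section may differ from the bound $q(n)$ by very few crossings.
Here we show that, up to a small relative error, a bounded number of pieces of each type is enough.

\begin{theorem}
\label{thm:apx}
Given an $n$-vertex graph $G$ with $\vi(G)\le k$ and a rational $\varepsilon>0$, one can compute a number between $\crn(G)$ and $(1+\varepsilon)\crn(G)$ in time $f(k,\varepsilon)n^{O(1)}$.
\end{theorem}

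As with the shapes in~\cite{GimaO22}, we keep all pieces of a rare type and cut off the count of a frequent type.
The pieces that we remove are represented by edge weights.
Fix a $\vi(k)$-set $S$.
In the two lemmas below, the edges of $G[S]$ may have weights, while all edges of pieces have weight $1$.

\paragraph*{Pieces with two attachments.}
These pieces may contribute only linearly many crossings, so we replace them without any error.
Let $t$ be a type with exactly two attachments $u$ and $v$.
A drawing of a piece of type $t$ is \emph{open} if $u$ and $v$ lie on a common face of its planarization.
Its \emph{width} is the maximum number of edge-disjoint $u$--$v$ paths in the planarization.
Let $\ell_t$ be the minimum size of a $u$--$v$ edge cut in the piece.
Every drawing has width in $[\ell_t,k]$.

For $\ell\in[\ell_t,k]$, let $\gamma_t(\ell)$ be the minimum number of crossings in an open drawing of width at most $\ell$.
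We have $\gamma_t(\ell)\le k^4$.
To see this, put the two sides of a minimum cut on the two sides of a vertical line, with $u$ leftmost and $v$ rightmost, and draw the edges straight.
In particular, $\gamma_t(\ell)$ can be computed in time $f(k)$.

\begin{lemma}
\label{lem:two}
Assume that $n_t>2k^4$.
Obtain $G_\ell$ from $G$ by deleting all pieces of type $t$, except for $u$ and $v$, and increasing the weight of $uv$ by $n_t\ell$.
Then
\[
  \crn(G)=\min_{\ell\in[\ell_t,k]}\bigl(n_t\gamma_t(\ell)+\crn(G_\ell)\bigr).
\]
\end{lemma}
\begin{proof}
For the upper bound, take an open drawing on the sphere that attains $\gamma_t(\ell)$, and join $u$ and $v$ by a curve $\delta$ inside a common face.
By Menger's theorem, a minimum $u$--$v$ cut of the planarization has at most $\ell$ edges.
By planar duality, some simple closed curve crosses each of these edges and $\delta$ once, and meets nothing else.
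Cut the sphere along $\delta$.
The piece is now drawn in a disk with $u$ and $v$ on the boundary, and an arc across the disk separates $u$ from $v$ and crosses the drawing at most $\ell$ times.
A thin neighborhood of this arc is a rectangle traversed by at most $\ell$ disjoint strands.

In an optimal drawing of $G_\ell$, lay $n_t$ thin disks from $u$ to $v$ along the edge $uv$, disjoint except at $u$ and $v$.
Map the drawing of the piece into each of them, stretching the rectangle over all places where other edges cross $uv$.
Then restore the original weight of $uv$.
Each crossing on $uv$ gives at most $\ell$ crossings with each piece.
So this drawing of $G$ costs at most $n_t\gamma_t(\ell)+\crn(G_\ell)$.

For the lower bound, take an optimal drawing of $G$.
Let $\mathcal D$ be what remains after deleting the pieces of type $t$, except for $u$ and $v$, and let $c_0$ be its cost.
Let $\xi$ be the minimum cost of adding an edge of weight $1$ from $u$ to $v$ to $\mathcal D$.
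Charge each piece of type $t$ with its crossings with itself, the cost of its crossings with $\mathcal D$, and half of its crossings with other pieces of type $t$.

Consider a piece whose drawing has width $\ell$.
Its planarization contains $\ell$ edge-disjoint $u$--$v$ paths, so its crossings with $\mathcal D$ cost at least $\ell\xi$.
If some other piece of type $t$ does not cross it, then a $u$--$v$ path of that piece shows that its drawing is open.
It then has at least $\gamma_t(\ell)$ crossings with itself.
Otherwise it is charged at least $(n_t-1)/2\ge k^4\ge\gamma_t(\ell)$ for crossings with the other pieces.
In both cases, its charge is at least $\gamma_t(\ell)+\ell\xi$.

Let $\ell$ minimize the last expression.
Then $\crn(G)\ge n_t\gamma_t(\ell)+c_0+n_t\ell\xi$.
Adding $n_t\ell$ parallel edges to $\mathcal D$ along a cheapest route shows, by Lemma~\ref{lem:weights}, that $c_0+n_t\ell\xi\ge\crn(G_\ell)$.
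\end{proof}

\paragraph*{Pieces with at least three attachments.}
These pieces force quadratically many crossings, which allows us to sample them.
The argument combines the usual averaging over subdrawings with the duplication of vertices used in~\cite{ChristianRS13,HlinenyS19}.

Let $m\ge2$ be an integer.
A type $t$ is \emph{large} if it has at least three attachments and $n_t\ge m^2$.
For a large type, let $\rho_t=\lceil n_t/m\rceil$.
Obtain $G^*$ from $G$ by keeping only $m$ pieces of each large type $t$ and giving their edges weight $\rho_t$.
Let $\eta=k^4m\sum_t\rho_t^2$, where the sum is over the large types.

\begin{lemma}
\label{lem:three}
$\crn(G)\le\crn(G^*)+\eta\le(1+1/m)^2(1+16k^4/m)\crn(G)$.
\end{lemma}
\begin{proof}
Take an optimal drawing of $G^*$.
In each piece of a large type $t$, replace every edge with $\rho_t$ parallel curves, numbered from $1$ to $\rho_t$.
This does not change the cost.
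In a small disk around each vertex of the piece outside $S$, replace the vertex with $\rho_t$ points in general position, and join the curves numbered $i$ to the $i$th point by straight segments.
There are at most $mk$ such disks for type $t$, and each contains at most $(k\rho_t)^2$ new crossings.
We obtain $m\rho_t\ge n_t$ pieces of type $t$.
Deleting the surplus proves the first inequality.

For the second, take an optimal drawing of $G$ in which any two edges cross at most once.
For each large type, independently choose $m$ pieces uniformly at random.
This gives a drawing of $G^*$.
The crossings of the chosen pieces with themselves cost at most $\eta$.
A given piece of type $t$ is chosen with probability $m/n_t$, and two given pieces of type $t$ are both chosen with probability at most $(m/n_t)^2$.
Also, $m\rho_t\le n_t+m\le(1+1/m)n_t$.
Hence the expected cost of every other crossing is at most $(1+1/m)^2$ times its original cost, and
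\[
  \crn(G^*)\le(1+1/m)^2\crn(G)+\eta.
\]

A piece with three given attachments contains a subdivided $K_{1,3}$ with these attachments as leaves and all other vertices outside $S$.
So the pieces of a large type $t$ contain a subdivision of $K_{3,n_t}$, which has crossing number at least $n_t^2/8$ as $n_t\ge4$.
These subdivisions are edge-disjoint for different types, and thus $\sum_tn_t^2\le8\crn(G)$.
It follows that $\eta\le(1+1/m)^2(8k^4/m)\crn(G)$, which gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Compute a $\vi(k)$-set and the types of the pieces.
A piece with at most one attachment is a union of blocks of $G$.
We delete these pieces, except for their attachments, and record the sum of their crossing numbers.
Next we apply Lemma~\ref{lem:two} in turn to each type with two attachments and more than $2k^4$ pieces, trying all values of $\ell$.
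This produces at most $f(k)$ pairs $(a,G')$ of a nonnegative integer and a weighted graph such that $\crn(G)$ is the minimum of $a+\crn(G')$.

Choose $m\ge2$ with $(1+1/m)^2(1+16k^4/m)\le1+\varepsilon$, and apply Lemma~\ref{lem:three} to each $G'$.
The resulting graph $G^*$ has at most $\max\{2k^4,m^2\}$ pieces of each type, and its weights are polynomial in $n$.
So we can compute $\crn(G^*)$ in time $f(k,\varepsilon)n^{O(1)}$.
We output the smallest of the values $a+\crn(G^*)+\eta$.
\end{proof}

\section{Concluding remarks}

We have shown that \CN{} parameterized by vertex integrity is in XP exactly when $\cls{E}=\cls{NE}$, and that it has a fixed-parameter approximation scheme.
Thus a bounded weighted sample of the pieces determines the crossing number up to any fixed relative error, while the exact value depends on the counts in a way that can encode computations.

We made no attempt to minimize the constant $k_0$.
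The components in our construction are large because weighted edges have to be expanded.
If the deletion of $k$ vertices leaves only components with one vertex, then the problem is fixed-parameter tractable in $k$~\cite{HlinenyS19}.
We do not know whether this remains true for components with at most two vertices.

One can also glue copies of a graph in a cycle instead of along common roots.
For these periodic graphs, Dvo\v{r}\'ak and Mohar~\cite{DvorakM16} showed that the limiting number of crossings per copy can be approximated to any precision.
They conjectured that it is rational with a computably bounded denominator.
Our reduction relies on vertices shared by all copies and does not apply to their setting.
We leave open whether interlocking ports can be realized there.

\begin{thebibliography}{99}

\bibitem{AlfaroADM18}
C.~A. Alfaro, A.~Arroyo, M.~Der\v{n}\'ar, and B.~Mohar.
The crossing number of the cone of a graph.
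\emph{SIAM J. Discrete Math.}, 32, 2018. arXiv:1608.07680.

\bibitem{BarefootES87}
C.~A. Barefoot, R.~Entringer, and H.~Swart.
Vulnerability in graphs---a comparative survey.
\emph{J. Combin. Math. Combin. Comput.}, 1, 1987.

\bibitem{Berman78}
P.~Berman.
Relationship between density and deterministic complexity of NP-complete languages.
In \emph{ICALP 1978}.

\bibitem{BiedlCDM20}
T.~Biedl, M.~Chimani, M.~Derka, and P.~Mutzel.
Crossing number for graphs with bounded pathwidth.
\emph{Algorithmica}, 82, 2020.

\bibitem{Book74}
R.~V. Book.
Tally languages and complexity classes.
\emph{Inf. Control}, 26, 1974.

\bibitem{Cabello13}
S.~Cabello.
Hardness of approximation for crossing number.
\emph{Discrete Comput. Geom.}, 49, 2013.

\bibitem{ChristianRS13}
R.~Christian, R.~B. Richter, and G.~Salazar.
Zarankiewicz's conjecture is finite for each fixed $m$.
\emph{J. Combin. Theory Ser. B}, 103, 2013.

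\bibitem{CourcelleMR00}
B.~Courcelle, J.~A. Makowsky, and U.~Rotics.
Linear time solvable optimization problems on graphs of bounded clique-width.
\emph{Theory Comput. Syst.}, 33, 2000.

\bibitem{Cygan15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}.
Springer, 2015.

\bibitem{DepianFFGPR26}
T.~Depian, S.~D. Fink, A.~Firbas, R.~Ganian, M.~Pfretzschner, and I.~Rutter.
Ramsey meets simultaneous planarity: Vertex integrity and pathwidth.
arXiv:2610.16392, 2026.

\bibitem{DepianFGS25}
T.~Depian, S.~D. Fink, R.~Ganian, and V.~Surianarayanan.
Linear layouts revisited: Stacks, queues, and exact algorithms.
In \emph{ESA 2025}.

\bibitem{DrangeDH16}
P.~G. Drange, M.~S. Dregi, and P.~van~'t Hof.
On the computational complexity of vertex integrity and component order connectivity.
\emph{Algorithmica}, 76, 2016.

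\bibitem{DvorakM16}
Z.~Dvo\v{r}\'ak and B.~Mohar.
Crossing numbers of periodic graphs.
\emph{J. Graph Theory}, 83, 2016. arXiv:1405.5117.

\bibitem{EadesW94}
P.~Eades and N.~C. Wormald.
Edge crossings in drawings of bipartite graphs.
\emph{Algorithmica}, 11, 1994.

\bibitem{GareyJ83}
M.~R. Garey and D.~S. Johnson.
Crossing number is NP-complete.
\emph{SIAM J. Algebraic Discrete Methods}, 4, 1983.

\bibitem{GimaHKKO22}
T.~Gima, T.~Hanaka, M.~Kiyomi, Y.~Kobayashi, and Y.~Otachi.
Exploring the gap between treedepth and vertex cover through vertex integrity.
\emph{Theor. Comput. Sci.}, 918, 2022.

\bibitem{GimaO22}
T.~Gima and Y.~Otachi.
Extended MSO model checking via small vertex integrity.
arXiv:2202.08445, 2022.

\bibitem{GottesmanI13}
D.~Gottesman and S.~Irani.
The quantum and classical complexity of translationally invariant tiling and Hamiltonian problems.
\emph{Theory Comput.}, 9, 2013.

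\bibitem{Grohe04}
M.~Grohe.
Computing crossing numbers in quadratic time.
\emph{J. Comput. Syst. Sci.}, 68, 2004.

\bibitem{HlinenyK24}
P.~Hlin\v{e}n\'y and L.~Khazaliya.
Crossing number is NP-hard for constant path-width (and tree-width).
In \emph{ISAAC 2024}. arXiv:2406.18933.

\bibitem{HlinenyS19}
P.~Hlin\v{e}n\'y and A.~Sankaran.
Exact crossing number parameterized by vertex cover.
In \emph{GD 2019}. arXiv:1906.06048.

\bibitem{KawarabayashiR07}
K.~Kawarabayashi and B.~Reed.
Computing crossing number in linear time.
In \emph{STOC 2007}.

\bibitem{Kleitman70}
D.~J. Kleitman.
The crossing number of $K_{5,n}$.
\emph{J. Combin. Theory}, 9, 1970.

\bibitem{Post46}
E.~L. Post.
A variant of a recursively unsolvable problem.
\emph{Bull. Amer. Math. Soc.}, 52, 1946.

\bibitem{Zehavi22}
M.~Zehavi.
Parameterized analysis and crossing minimization problems.
\emph{Comput. Sci. Rev.}, 45, 2022.

\end{thebibliography}

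\appendix

\section{Applications of the reduction}
\label{sec:app}

We give three consequences of Theorem~\ref{thm:repr} that need no complexity assumption.

\subsection{Graphs given by their profiles}

For a fixed vertex cover number, the algorithm of Hlin\v{e}n\'y and Sankaran~\cite{HlinenyS19} runs in polynomial time even if the counts are given in binary.
Since $\cls{P}\ne\cls{NEXP}$ by the time hierarchy theorem, the next result rules out such an algorithm for vertex integrity.

\begin{theorem}
There is a fixed rooted graph $F$ for which it is $\cls{NEXP}$-complete to decide, given $n$ and $\kappa$ in binary, whether $\crn(F^{(n)})\le\kappa$.
\end{theorem}
\begin{proof}
For membership, construct $F^{(n)}$ and run a nondeterministic polynomial-time algorithm for \CN{}.
For hardness, take $F$ from the proof of Theorem~\ref{thm:main}.
The binary expansions of $n(z)$ and $\lfloor q(n(z))\rfloor$ can be computed from $z$ in polynomial time.
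So~\eqref{eq:U} is a reduction from the $\cls{NEXP}$-complete language $U$.
\end{proof}

\subsection{Formulas for crossing numbers}

A function of $n$ is \emph{eventually quasi-polynomial} if, for some $p\ge1$, it agrees with a polynomial on all large members of each residue class modulo $p$.
An example is $\crn(K_{3,n})$.

\begin{theorem}
There is a rooted graph $F$ such that $\crn(F^{(n)})$ is not eventually quasi-polynomial.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:repr} to the set of powers of $2$.
Suppose that $\crn(F^{(n)})$ is eventually quasi-polynomial.
Then so is $\crn(F^{(n)})-q(n)$.
This function has infinitely many zeros, and hence it vanishes on all large members of some residue class.
But its zeros are exactly the powers of $2$, a contradiction.
\end{proof}

For fixed $m$, Zarankiewicz's formula for all $K_{m,n}$ can be tested by a finite computation~\cite{ChristianRS13}.
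No such test exists for general rooted graphs.

\begin{theorem}
It is undecidable, given a rooted graph $F$ and a polynomial $q$ of degree at most $2$ with rational coefficients, whether $\crn(F^{(n)})=q(n)$ for all $n\ge1$.
\end{theorem}
\begin{proof}
Let $\mathcal M_0$ be a deterministic Turing machine.
Let $A$ be the set of positive integers $n$ such that $\mathcal M_0$, started on the empty input, does not halt within $\lfloor\log_2n\rfloor$ steps.
From $\mathcal M_0$, we can construct a machine $\mathcal M$ that decides $A$ from the binary expansion of $n$, together with a polynomial in $\log n$ that bounds its running time.
We can therefore compute $C$ such that $(\mathcal M,C)$ verifies $A$.
For the pair $(F,q)$ given by Theorem~\ref{thm:repr}, the equation $\crn(F^{(n)})=q(n)$ holds for all $n$ if and only if $\mathcal M_0$ never halts.
\end{proof}

\end{document}
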